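\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title{The coinvariant algebras of modular $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the coinvariants $\kk[V]_G$ of a finite $p$-group $G\le\GL(V)$ over a perfect field $\kk$ of characteristic $p$. If $G$ is generated by pseudo-reflections, we prove that the Hilbert Ideal is generated by pure powers of the members of a basis of $V^*$. So $\kk[V]_G$ is a complete intersection, whether or not the ring of invariants is polynomial. For general $p$-groups we determine all algebras of coinvariants, up to tensoring with a truncated polynomial algebra. Over an infinite field every finite dimensional standard graded algebra occurs, and over a finite field the Steenrod operations are the only obstruction. In particular, coinvariants which satisfy Poincar\'e duality need not form a complete intersection. This disproves a conjecture stated by Lin.
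\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$ and let $G$ be a finite group of linear transformations of a finite dimensional $\kk$-vector space $V$. We let $G$ act on $\kk[V]=S(V^*)$ by $\sigma(f)=f\circ\sigma^{-1}$. The homogeneous invariants of positive degree generate the \emph{Hilbert Ideal}
\[\HH=\kk[V]^G_+\,\kk[V],\]
and $\kk[V]_G=\kk[V]/\HH$ is the algebra of \emph{coinvariants}. This article asks which algebras arise in this way when $G$ is a $p$-group.

When $|G|$ is invertible in the ground field, three conditions are equivalent: $G$ is generated by pseudo-reflections, $\kk[V]_G$ is a complete intersection, and $\kk[V]_G$ is a Poincar\'e duality algebra. In characteristic zero this combines theorems of Chevalley \cite{Chevalley}, Shephard and Todd \cite{ST}, Steinberg \cite{Steinberg} and Kane \cite{Kane}. For positive characteristic see Lin \cite{Lin06} and Dwyer and Wilkerson \cite{DW}. In the modular case a group without pseudo-reflections can have a complete intersection as its algebra of coinvariants, see \cite{Smith, KM1}. Two questions remain. Is the Hilbert Ideal of a pseudo-reflection group a complete intersection, even though its ring of invariants need not be polynomial? And does Poincar\'e duality still force $\kk[V]_G$ to be a complete intersection?

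The pseudo-reflections in a $p$-group are transvections. The following results bear on the first question.

\begin{Proposition}
Let $G\le\GL(V)$ be a finite $p$-group. Then $\HH$ is a complete intersection in each of the following cases.
\begin{enumerate}
\item $G$ is abelian and generated by transvections \textup{(Broer \cite{BroerAb})}.
\item $G$ is the Klein 4-group and $V$ has no regular summand \textup{(Elmer and Sezer \cite{ES})}.
\item $G$ is a generalised Nakajima group, or $V^G$ has codimension at most two \textup{(Kummini and Mondal \cite{KM1,KM2})}.
\end{enumerate}
\end{Proposition}

The second question has a positive answer for groups of order $p$, by Sezer and Zhang \cite{SZ}. A conjecture stated by Lin \cite{Lin10}, and proved there for $\dim V=3$, predicts that if $\kk[V]_G$ satisfies Poincar\'e duality, then the coinvariants of a Sylow $p$-subgroup of $G$ form a complete intersection.

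We settle both questions. By a \emph{truncated polynomial algebra} we mean an algebra $\kk[t_1,\ldots,t_m]/(t_1^{d_1},\ldots,t_m^{d_m})$ in which the $t_i$ have degree one and the $d_i$ are powers of $p$. Our first theorem removes the commutativity hypothesis from Broer's result.

\begin{Theorem}\label{reflection}
Let $\kk$ be perfect and let $G\le\GL(V)$ be a finite $p$-group generated by transvections. Then there are a basis $z_1,\ldots,z_n$ of $V^*$ and powers $d_1,\ldots,d_n$ of $p$ such that
\[\HH=(z_1^{d_1},\ldots,z_n^{d_n}).\]
In particular $\kk[V]_G$ is a truncated polynomial algebra.
\end{Theorem}

So the complete intersection part of Chevalley's theorem survives for all $p$-groups. It does not survive for all modular pseudo-reflection groups, see Example \ref{symmetric}.

For an arbitrary $p$-group, Elmer and Sezer \cite{ES} used higher derivations to describe the contribution to $\kk[V]_G$ of the terminal variables, that is, of the variables dual to fixed vectors. In good cases these variables generate a truncated polynomial algebra over which $\kk[V]_G$ is free. Our second theorem says that the rest of $\kk[V]_G$ is essentially unrestricted. To state it, recall that on a polynomial ring over $\FF_q$ the \emph{Steenrod operations} $\PP^i$ are defined by requiring $f\mapsto\sum_i\PP^i(f)\xi^i$ to be the algebra homomorphism which sends each linear form $\ell$ to $\ell+\xi\ell^q$.

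\begin{Theorem}\label{universal}
Let $\kk$ be perfect, let $I\subseteq(u_1,\ldots,u_n)^2$ be a homogeneous ideal of finite codimension in $\kk[u_1,\ldots,u_n]$, and put $B=\kk[u_1,\ldots,u_n]/I$. The following are equivalent.
\begin{enumerate}
\item There are a vector space $V$, a finite $p$-group $G\le\GL(V)$ and a truncated polynomial algebra $\TT$ such that $\kk[V]_G\cong B\otimes_\kk\TT$ as graded algebras.
\item Either $\kk$ is infinite, or $\kk$ is finite and $\PP^i(I)\subseteq I$ for all $i$.
\end{enumerate}
\end{Theorem}

The factor $\TT$ cannot be omitted, because the dimension of the coinvariants of a non-trivial $p$-group is divisible by $p$, see \cite[Theorem 2]{ES}. That Hilbert Ideals are stable under the Steenrod operations is well known, see \cite{MS}. What is new is that there is no other obstruction.

Section two contains the proof of Theorem \ref{reflection}. As in \cite{ES} we apply higher derivations to invariants. The difficulty is that we must differentiate in directions which are not fixed by $G$, so that the derivatives are no longer invariant. We control the error by an estimate for the derivatives of Dickson invariants. In section three we put the results of \cite{ES} on terminal variables in the form we need, and in section four we use them to prove Theorem \ref{universal}. The last section gives applications. Among them are counterexamples to the conjecture in \cite{Lin10} over every field of positive characteristic. For odd $p$ there is one of dimension nine, with $G$ elementary abelian of order $p^3$.

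\section{Groups generated by transvections}

From now on $\kk$ is perfect unless we say otherwise. We start with some notation that is used throughout. For $e\in V$, the higher derivations $\Delta_e^j$ of $\kk[V]$ are defined by
\[f(v+xe)=\sum_{j\ge0}x^j\Delta_e^j(f)(v),\]
where $x$ is an indeterminate. Similarly, for a basis $z_1,\ldots,z_n$ of $V^*$ and $\alpha\in\mathbb{N}^n$ we define $\Delta^\alpha$ by $f(z+y)=\sum_\alpha\Delta^\alpha(f)y^\alpha$. All these operators commute with each other, and
\[\Delta^\alpha(z^\gamma)=\binom{\gamma}{\alpha}z^{\gamma-\alpha},\qquad
\Delta^\alpha(fg)=\sum_{\beta+\gamma=\alpha}\Delta^\beta(f)\Delta^\gamma(g).\]
We write $\varepsilon_i$ for the $i$th unit multi-index. The span $\DD_d$ of the $\Delta^\alpha$ with $|\alpha|=d$ does not depend on the basis, so $G$ acts on it by conjugation. The map $(D,f)\mapsto D(f)$ is a $G$-invariant perfect pairing $\DD_d\times\kk[V]_d\to\kk$.

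A polynomial $h$ is \emph{additive} if $h(z+y)=h(z)+h(y)$, or equivalently if it is a linear combination of the $z_i^{p^a}$. Over a perfect field, a homogeneous additive polynomial is a $p^a$th power of a linear form.

If $L_0\subseteq L_1\subseteq\cdots$ are subspaces with union $V^*$, then there are a basis $z_1,\ldots,z_n$ and powers $d_1,\ldots,d_n$ of $p$ such that $L_a$ is spanned by the $z_i$ with $d_i\le p^a$. We call such a basis \emph{adapted} to the chain. We call $\alpha$, or $z^\alpha$, \emph{reduced} if $\alpha_i<d_i$ for all $i$. For a homogeneous ideal $\fa$ of finite codimension, let $\fa^\flat$ be the ideal generated by all elements of $\fa$ of the form $\ell^{p^a}$, with $\ell$ linear and $a\ge0$. In a basis adapted to the chain $L_a=\{\ell:\ell^{p^a}\in\fa\}$ we have
\[\fa^\flat=(z_1^{d_1},\ldots,z_n^{d_n}).\]
Thus Theorem \ref{reflection} asserts that $\HH=\HH^\flat$.

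Finally, for a finite additive subgroup $M$ of a domain of characteristic $p$ we put $N_M(X)=\prod_{\lambda\in M}(X-\lambda)$. This polynomial is additive in $X$. If $A$ is a domain containing $M$, then division with remainder shows that the invariants of the substitutions $t\mapsto t+\lambda$, $\lambda\in M$, in $A[t]$ are
\begin{equation}\label{translations}
A[t]^M=A[N_M(t)].
\end{equation}

Until the end of the proof of Theorem \ref{reflection}, $G$ is a $p$-group generated by transvections. For $0\ne e\in V$ and $\ell\in V^*$ with $\ell(e)=0$ we write $\tau_{\ell,e}$ for the map $v\mapsto v+\ell(v)e$. Every transvection has this form, and
\begin{equation}\label{taylor}
\tau_{\ell,e}(g)-g=\sum_{j\ge1}(-\ell)^j\Delta_e^j(g)\qquad\text{for }g\in\kk[V].
\end{equation}
We put $M_e=\{\lambda\in V^*:\lambda(e)=0,\ \tau_{\lambda,e}\in G\}$.

\begin{Lemma}\label{stable}
$M_e$ is a finite $G$-stable additive subgroup of $V^*$.
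\end{Lemma}

\begin{proof}
It is a finite group because $\tau_{\lambda,e}\tau_{\lambda',e}=\tau_{\lambda+\lambda',e}$. Let $\lambda\in M_e$ and let $\sigma=\tau_{\ell',e'}\in G$. It is enough to show that $\lambda\circ\sigma\in M_e$. If $\lambda(e')=0$, then $\lambda\circ\sigma=\lambda$. Suppose that $\lambda(e')\neq0$. The element $\sigma\tau_{\lambda,e}$ is unipotent and has trace $\dim V+\ell'(e)\lambda(e')$, so $\ell'(e)=0$. Hence $\sigma$ fixes $e$, and $\tau_{\lambda\circ\sigma,e}=\sigma^{-1}\tau_{\lambda,e}\sigma\in G$.
\end{proof}

The next lemma is the estimate for Dickson invariants mentioned in the introduction.

\begin{Lemma}\label{dickson}
Let $M$ be a $G$-stable additive subgroup of $V^*$ of order $p^r>1$, and write $N_M(X)=X^{p^r}+\sum_{a<r}c_aX^{p^a}$.
\begin{enumerate}
\item We have $\lambda^{p^{r-1}}\in\HH^\flat$ for all $\lambda\in M$.
\item If $0\le a\le r-2$ and $|\beta|\le p^{r-2}$, then $\Delta^\beta(c_a)\in\HH^\flat$.
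\end{enumerate}
\end{Lemma}

\begin{proof}
Since $G$ is a $p$-group, $M$ has an $\FF_p$-basis $x_1,\ldots,x_r$ such that, for all $\sigma\in G$, the form $\sigma(x_j)-x_j$ lies in the $\FF_p$-span $M_{j-1}$ of $x_1,\ldots,x_{j-1}$. The coefficients of $N_{M_{j-1}}(X)$ are invariant, and so is $N_{M_{j-1}}(x_j)$. It follows that $x_j^{p^{j-1}}\in\HH$, and hence
\begin{equation}\label{flag}
x_j^{p^{j-1}}\in\HH^\flat\qquad\text{for }1\le j\le r.
\end{equation}
This gives (1).

Call a non-negative integer \emph{short} if it is a sum of at most $p-1$ powers of $p$. We have $c_a=C_a(x_1,\ldots,x_r)$, where $C_a\in\FF_p[X_1,\ldots,X_r]$ is the coefficient of $X^{p^a}$ in $N_U(X)$ and $U$ is the $\FF_p$-span of the indeterminates $X_1,\ldots,X_r$. The form $C_a$ has degree $p^r-p^a$. If $U'$ is the span of the $X_i$ with $i\ne j$, then
\[N_U(X)=N_{U'}(X)^p-N_{U'}(X_j)^{p-1}N_{U'}(X).\]
As $N_{U'}$ is additive, every exponent of $X_j$ in $C_a$ is short. Because $(X_j+Y_j)^{p^i}=X_j^{p^i}+Y_j^{p^i}$, the same is true in $C_a(X_1+Y_1,\ldots,X_r+Y_r)$. Therefore $\Delta^\beta(c_a)$ is a linear combination of products $x_1^{\gamma_1}\cdots x_r^{\gamma_r}$ in which every $\gamma_j$ is short and
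\[|\gamma|=p^r-p^a-|\beta|\ge p^r-2p^{r-2}\ge p^{r-1}.\]
If such a product had $\gamma_j<p^{j-1}$ for all $j$, then $\gamma_1=0$ and $\gamma_j\le(p-1)p^{j-2}$ for $j\ge2$. This would give $|\gamma|\le p^{r-1}-1$. So each product lies in $\HH^\flat$ by \eqref{flag}.
\end{proof}

We can now show that certain derivatives of an invariant are fixed by certain transvections modulo $\HH^\flat$.

\begin{Lemma}\label{key}
Let $\tau=\tau_{\ell,e}\in G$ and let $P$ be a power of $p$ with $\ell^P\notin\HH$. Then $(\tau-1)(D(f))\in\HH^\flat$ for all $f\in\kk[V]^G$ and $D\in\DD_P$.
\end{Lemma}

\begin{proof}
By Lemma \ref{stable} we may apply Lemma \ref{dickson} to $M=M_e$, and we keep its notation. Since $\ell\in M$ we have $\ell^{p^{r-1}}\in\HH^\flat$. Consequently $r\ge2$ and $P\le p^{r-2}$. By \eqref{taylor} it suffices to prove that $D(\Delta_e^j(f))\in\HH^\flat$ for $0<j<p^{r-1}$.

Let $A$ be the algebra generated by the linear forms which vanish on $e$, and choose $t\in V^*$ with $t(e)=1$. As $f$ is fixed by $\tau_{\lambda,e}$ for all $\lambda\in M$, \eqref{translations} gives $f=\sum_m g_mN_M(t)^m$ with $g_m\in A$. Hence
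\[\sum_jx^j\Delta_e^j(f)=\sum_mg_m\bigl(N_M(t)+N_M(x)\bigr)^m.\]
Modulo the ideal $(c_0,\ldots,c_{r-2})$, the right hand side is a polynomial in $x^{p^{r-1}}$. So $\Delta_e^j(f)$ lies in this ideal for $0<j<p^{r-1}$. By the product rule, $D(\Delta_e^j(f))$ then lies in the ideal generated by the $\Delta^\beta(c_a)$ with $a\le r-2$ and $|\beta|\le P$. The second part of Lemma \ref{dickson} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflection}]
Write $\HH^\flat=(z_1^{d_1},\ldots,z_n^{d_n})$ in an adapted basis. Suppose that $\HH\ne\HH^\flat$, and let $f$ be a homogeneous invariant outside $\HH^\flat$ of least positive degree $d$. If every reduced monomial of $f$ had the form $z_j^{p^a}$, then $d$ would be a power of $p$ and $f\equiv\lambda^d$ modulo $\HH^\flat$ for a linear form $\lambda$. Then $\lambda^d$ would lie in $\HH$, hence in $\HH^\flat$, and so would $f$. Therefore $f$ contains a reduced monomial $z^\alpha$ which is not of this form.

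Let $P$ be the largest power of $p$ dividing all the $\alpha_j$, and choose $i$ such that $p$ does not divide $\alpha_i/P$. Then $P<d$ and $P<d_i$. Put $\beta=\alpha-P\varepsilon_i$. Since $\binom{\alpha_i}{P}\equiv\alpha_i/P$ modulo $p$, the monomial $z^\beta$ appears in $\Delta^{P\varepsilon_i}(f)$. It is reduced and all its exponents are divisible by $P$, so it involves no $z_j$ with $d_j\le P$. Hence $\Delta^{P\varepsilon_i}(f)$ does not belong to the monomial ideal
\[J=\HH^\flat+(z_j:d_j\le P).\]

On the other hand, all invariants of degree $P$ lie in $\HH^\flat$ by the minimality of $d$, so none of them contains the monomial $z_i^P$. This says that $\Delta^{P\varepsilon_i}\in\DD_P$ annihilates $\kk[V]_P^G$. The latter space is the intersection of the kernels of the maps $\tau^{-1}-1$, where $\tau$ runs over the transvections in $G$. By duality there are $D_\tau\in\DD_P$ with $\Delta^{P\varepsilon_i}=\sum_\tau(\tau D_\tau\tau^{-1}-D_\tau)$. As $f$ is invariant, we obtain
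\[\Delta^{P\varepsilon_i}(f)=\sum_\tau(\tau-1)(D_\tau(f)).\]
Consider the summand of $\tau=\tau_{\ell,e}$. If $\ell^P\notin\HH$, then it lies in $\HH^\flat$ by Lemma \ref{key}. If $\ell^P\in\HH$, then $\ell$ is a linear combination of the $z_j$ with $d_j\le P$, and the summand is divisible by $\ell$ by \eqref{taylor}. Thus $\Delta^{P\varepsilon_i}(f)\in J$, which is a contradiction.
\end{proof}

\begin{Corollary}\label{anyfield}
Let $\kk$ be any field of characteristic $p$ and let $G\le\GL(V)$ be a finite $p$-group generated by transvections. Then $\HH$ is generated by a regular sequence of homogeneous invariants whose degrees divide $|G|$. The dimension of $\kk[V]_G$ is a power of $p$ and a multiple of $|G|$.
\end{Corollary}

\begin{proof}
The formation of $\HH$ commutes with field extension, which does not change the degrees of the minimal generators. So we may assume that $\kk$ is perfect, and then these degrees are the $d_i$ of Theorem \ref{reflection}. Each $z_i$ is a root of $\prod_{\sigma\in G}(X-\sigma(z_i))$, so $z_i^{|G|}\in\HH$ and $d_i\le|G|$. Finally, $\prod_id_i=\dim\kk[V]_G$ is at least the rank $|G|$ of $\kk[V]$ over $\kk[V]^G$.
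\end{proof}

\begin{rem}
The corollary gives, for these groups, the degree bound conjectured by Derksen and Kemper \cite[Conjecture 3.8.6(b)]{DK}. It also completes the approach of \cite{BroerAb,KM1} to the conjecture of Shank and Wehlau \cite{SW}. In Broer's formulation, this states that the invariants of a $p$-group form a polynomial ring if they form a direct summand of $\kk[V]$. Such a group is generated by transvections \cite{BroerDS}, and in a direct summand any homogeneous invariants which generate $\HH$ also generate the algebra. The conjecture was recently proved by Chen \cite{Chen}, by a different argument which uses the direct summand hypothesis throughout.
\end{rem}

The following example shows that the restriction to $p$-groups is needed.

\begin{eg}\label{symmetric}
Let $p\ge13$, let $U\subset\kk^p$ be the hyperplane $\sum v_i=0$, and let $V=U/\kk e$ with $e=(1,\ldots,1)$. The symmetric group $G=S_p$ acts on $V$ as a reflection group. We have $\kk[U]^G=\kk[b_0,\ldots,b_{p-2}]$, where $b_i$ has degree $i+2$ and
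\[\prod_{i=1}^p(X+v_i)=X^p+\sum_{i=0}^{p-2}b_i\frac{X^{p-2-i}}{(p-2-i)!}.\]
In degrees less than $p$, the ring $\kk[V]^G$ is the kernel on $\kk[U]^G$ of the derivation $\Delta_e^1$, which sends $b_i$ to $b_{i-1}$ and $b_0$ to $0$. Since $\kk[U]$ is free over both $\kk[V]$ and $\kk[U]^G$, the ideal $\HH$ is a complete intersection only if $\kk[V]^G_+\kk[U]^G$ is one.

The kernel is also graded by the degree in the $b_i$. In degrees at most $12$, its linear and quadratic elements are spanned by $b_0$ and the forms $Q_j=\sum_{i=0}^{2j}(-1)^ib_ib_{2j-i}$ of degree $2j+4$. It also contains the element
\[C=2b_2^3-6b_1b_2b_3+6b_1^2b_4+9b_0b_3^2-12b_0b_2b_4\]
of degree $12$. Neither $Q_1$ nor $Q_2$ is divisible by $b_0$. Modulo $(b_0,Q_1)=(b_0,b_1^2)$, the element $C$ is not a scalar multiple of $b_2Q_2\equiv b_2^3-2b_1b_2b_3$. So none of $b_0,Q_1,Q_2,C$ lies in the ideal generated by the invariants of smaller positive degree, and they are part of a minimal generating set of $\kk[V]^G_+\kk[U]^G$. All four lie in $(b_0,b_1,b_2)$, so they do not form a regular sequence. Hence $\HH$ is not a complete intersection.
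\end{eg}

\section{Terminal variables}

Let $A$ be a polynomial ring over $\kk$ and let $S=A[t_1,\ldots,t_m]$, with all variables of degree one. We call a graded automorphism $\sigma$ of $S$ \emph{terminal} if $\sigma(A)=A$ and $\sigma(t_i)-t_i\in A_1$ for all $i$. The terminal automorphisms form a group, and those which fix $A$ pointwise form an abelian subgroup of exponent $p$. Since a subgroup of finite index in a finitely generated group is finitely generated, finitely many terminal automorphisms generate a finite $p$-group whenever their restrictions to $A$ do.

In this section $G$ is a finite group of terminal automorphisms of $S$ and $\HH$ is its Hilbert Ideal. The next proposition is a version of the results of \cite[Section 2]{ES} in which the terminal variables need not come from different summands. Closely related statements appear in \cite{BroerAb} and \cite[Section 3]{KM2}. We include a proof of the exact form that we use.

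\begin{Proposition}\label{terminal}
After a linear change of the variables $t_1,\ldots,t_m$, there are powers $d_i$ of $p$ and forms $a_i\in A_{d_i}$ such that
\[\HH=(\HH\cap A)S+(t_1^{d_1}+a_1,\ldots,t_m^{d_m}+a_m).\]
\end{Proposition}

\begin{proof}
Let $\pi:S\to\kk[t]$ set the variables of $A$ to zero. Put $\fa=\pi(\HH)$, and choose the $t_i$ so that $\fa^\flat=(t_1^{d_1},\ldots,t_m^{d_m})$. Here $\Delta^\alpha$ denotes the higher derivation with respect to the $t_i$ alone, which commutes with $G$. If $f$ is a homogeneous invariant of positive degree, then $\Delta^\alpha(f)\in\HH$ for $|\alpha|<\deg f$, and the other terms of $\sum_\alpha\Delta^\alpha(f)y^\alpha$ add up to $\pi(f)(y)$. Writing $\fa(y)$ for the copy of $\fa$ in $\kk[y]$, we conclude that
\begin{equation}\label{coaction}
f(t+y)=\sum_\alpha\Delta^\alpha(f)y^\alpha\in\HH S[y]+\fa(y)S[y]\qquad\text{for all }f\in\HH.
\end{equation}

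We claim that $\fa=\fa^\flat$. Otherwise take a non-zero form $h\in\fa$ of least degree in the span of the reduced monomials. Applying $\pi$ to \eqref{coaction} shows that $h(t+y)$ lies in the bigraded ideal generated by $\fa$ and $\fa(y)$. As $\fa$ and $\fa^\flat$ agree in degrees below $\deg h$, the polynomial $h(t+y)-h(t)-h(y)$ lies in the ideal generated by the $t_i^{d_i}$ and the $y_i^{d_i}$. None of its monomials does, so it is zero. Hence $h$ is additive, and therefore lies in $\fa^\flat$. This contradiction proves the claim.

The reduced monomials $y^\alpha$ thus form a basis of $\kk[y]/\fa(y)$, and \eqref{coaction} gives $\Delta^\alpha(\HH)\subseteq\HH$ for all reduced $\alpha$. Let $R$ be the $A$-span of the reduced monomials $t^\alpha$. By descending induction on $|\beta|$ we have:
\begin{itemize}
\item[$(*)$] if $g=\sum_\alpha g_\alpha t^\alpha\in R$ satisfies $\Delta^\beta(g)\in\HH$ for all reduced $\beta\ne0$, then $g_\beta\in\HH$ for all $\beta\neq0$.
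\end{itemize}
The graded Nakayama lemma gives $S=R+\HH$, so there is a form $g\in R$ of degree $d_i$ with $t_i^{d_i}+g\in\HH$. Since $\Delta^\beta(t_i^{d_i})=0$ for reduced $\beta\ne0$, statement $(*)$ applies to $g$. Thus $t_i^{d_i}+a_i\in\HH$, where $a_i=g_0$. Modulo these $m$ elements, every element of $\HH$ is congruent to an element of $R\cap\HH$. By $(*)$ all coefficients of such an element lie in $\HH\cap A$.
\end{proof}

It follows that $\HH$ can sometimes be found from the invariants of small degree alone.

\begin{Corollary}\label{low}
Let $J\subseteq\HH\cap A$ be a homogeneous ideal of $A$ which contains all forms in $A$ of degree greater than $b$. Suppose that every homogeneous invariant in $S$ of positive degree at most $b$ lies in $JS$. Then, after a linear change of the $t_i$, we have $\HH=JS+(t_1^{d_1},\ldots,t_m^{d_m})$, where the $d_i$ are powers of $p$.
\end{Corollary}

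\begin{proof}
The ideals $\HH$ and $JS$ agree in degrees up to $b$. Hence $\HH\cap A=J$, and $d_i>b$ in Proposition \ref{terminal}. The latter forces $a_i\in J$.
\end{proof}

We also need a standard fact about groups of translations, with control of the degrees.

\begin{Lemma}\label{additive}
Let $K$ be a perfect field of characteristic $p$, and let a finite subgroup $N$ of $K^m$ act on $K[t_1,\ldots,t_m]$ by translations. Then every invariant of degree at most $b$ is a polynomial in additive invariants of degree at most $b$.
\end{Lemma}

\begin{proof}
Let $L_a$ consist of zero and the linear forms $\ell$ such that $\ell^{p^a}$ is the leading form of an additive invariant. This is an increasing chain of subspaces. It exhausts the linear forms, because $\prod_{c\in\ell(N)}(\ell-c)$ is an additive invariant. Choose an adapted basis $z_1,\ldots,z_m$ and additive invariants $\varphi_i$ with leading forms $z_i^{d_i}$. The products $\varphi^\beta z^\alpha$ with $\alpha$ reduced form a basis of $K[t]$, and a polynomial of degree at most $b$ involves only products of degree at most $b$. Write an invariant as $\sum_\beta\varphi^\beta h_\beta$, with each $h_\beta$ in the span $R$ of the reduced monomials. Translations preserve $R$, so each $h_\beta$ is invariant. It remains to show that $R^N=K$.

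Otherwise let $h\in R^N$ be non-constant of least degree, with $h(0)=0$. For $\alpha\ne0$ the polynomial $\Delta^\alpha(h)$ lies in $R^N$ and has smaller degree, so it is constant. Hence $h$ is additive. Its leading form is then $\ell^{p^a}$ with $\ell\in L_a$, which does not lie in $R$. This is a contradiction.
\end{proof}

\section{Algebras which occur as coinvariants}

In this section we prove Theorem \ref{universal}. Fix homogeneous generators $f_1,\ldots,f_r$ of $I$, of degrees $h_1,\ldots,h_r\ge2$. We will adjoin invariant variables $w$ and several layers of terminal variables, and correct each $f_j$ by multiples of the $w$ until it becomes invariant. At each layer we make the group so large that no unwanted invariants of small degree appear. Corollary \ref{low} then takes care of all other degrees.

Over a finite field the Steenrod operations produce further invariants, and we begin with these. Let $\kk=\FF_q$ and $\rho\ge0$. On any polynomial ring over $\kk$, let $\mu$ be the algebra homomorphism which sends each linear form $\ell$ to $\sum_{i=0}^\rho\xi_i\ell^{q^i}$, where the $\xi_i$ are indeterminates. Write
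\[\mu(f)=\sum_\nu\theta_\nu(f)\xi^\nu,\qquad\nu=(\nu_0,\ldots,\nu_\rho).\]
If $\kk$ is infinite we use the same notation with $\rho=0$ and $\mu(\ell)=\xi_0\ell$, so that $\theta_\nu$ just takes the homogeneous component of degree $\nu_0$. In both cases the maps $\theta_\nu$ are $\kk$-linear, send forms to forms, and commute with graded homomorphisms of polynomial rings. Over $\FF_q$ they are Milnor's operations, and the next lemma is well known \cite{Milnor}.

\begin{Lemma}\label{milnor}
If condition (2) of Theorem \ref{universal} holds, then $\theta_\nu(I)\subseteq I$ for all $\nu$.
\end{Lemma}

\begin{proof}
We may assume that $\kk=\FF_q$. For $\varphi=\sum_ia_iX^{q^i}\in\bar\kk[X]$ consider the $\bar\kk$-algebra endomorphism of $\bar\kk[u]$ given by $u_j\mapsto\varphi(u_j)$. By hypothesis it preserves $I\otimes\bar\kk$ if $\deg\varphi\le q$. If $a_0\ne0$ and $\deg\varphi>1$, then $\varphi$ has a root $c\ne0$, and $\varphi(X)=\varphi_1(X^q-c^{q-1}X)$ for a polynomial $\varphi_1$ of the same kind. By induction, $I\otimes\bar\kk$ is preserved whenever $a_0\ne0$. So for $f\in I$ we have $\sum_\nu\theta_\nu(f)a^\nu\in I\otimes\bar\kk$ for a dense set of $a\in\bar\kk^{\rho+1}$, and the result follows.
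\end{proof}

The following proposition supplies the last layer. Let $\kk[w]$ be a polynomial ring and $W$ its space of linear forms. Let $\MM_j$ be the set of monomials of degree $h_j-1$ in $\kk[w]$. Introduce variables $t_{j,m}$ for $1\le j\le r$ and $m\in\MM_j$, and put
\[s_j=\sum_{m\in\MM_j}m\,t_{j,m}.\]
Let $\Sigma$ be the group of $\kk[w]$-algebra automorphisms of $\kk[w,t]$ of the form $t_{j,m}\mapsto t_{j,m}+\lambda_{j,m}$, where $\lambda_{j,m}\in W$ and $\sum_mm\lambda_{j,m}=0$ for each $j$. It fixes every $s_j$.

\begin{Proposition}\label{syzygy}
Let $b\ge1$. If $\kk=\FF_q$, choose $\rho$ with $q^{\rho+1}>b$; if $\kk$ is infinite, let $\rho=0$. Suppose that $\dim W\ge\rho+2$. Then the forms
\begin{equation}\label{generators}
\theta_\nu(s_j),\qquad1\le j\le r,\quad|\nu|=h_j,\quad\nu_0>0,
\end{equation}
are algebraically independent over $\kk[w]$. Moreover, $\Sigma$ has a finite subgroup $N$ such that every $N$-invariant in $\kk[w,t]$ of degree at most $b$ is a polynomial over $\kk[w]$ in these forms.
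\end{Proposition}

\begin{proof}
Since $\mu$ is multiplicative, we have
\begin{equation}\label{expand}
\theta_\nu(s_j)=\sum_{i:\,\nu_i>0}\ \sum_{m\in\MM_j}\theta_{\nu-\varepsilon_i}(m)\,t_{j,m}^{q^i}.
\end{equation}

\emph{Step 1.} Let $\mathfrak p$ be a principal prime ideal of $\kk[w]$, possibly zero, and let $L$ be the field of fractions of $\kk[w]/\mathfrak p$. We show that the images of the forms \eqref{generators} in $L[t]$ are algebraically independent over $L$. The image of $W$ in $L$ has dimension at least $\rho+1$ over $\kk$, so no non-zero polynomial $\sum_{i\le\rho}a_iX^{q^i}$ over $L$ vanishes on it. Hence the images of the $\mu(\lambda)$, $\lambda\in W$, span the linear forms of $L[\xi]$. The images of the $\mu(m)$, $m\in\MM_j$, therefore span the forms of degree $h_j-1$. This means that the linear parts $\sum_m\theta_{\nu-\varepsilon_0}(m)t_{j,m}$ of the polynomials \eqref{generators} are linearly independent over $L$. Polynomials without constant term and with independent linear parts are algebraically independent.

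\emph{Step 2.} Let $K$ be an algebraic closure of $\kk(w)$, so that $\Sigma$ acts on $K[t]$ by translations. We find $N$ such that every $N$-invariant in $K[t]$ of degree at most $b$ in $t$ is a polynomial over $K$ in the forms \eqref{generators}.

Assume first that $\kk$ is infinite. The polynomials of degree at most $b$ form a finite dimensional $K$-space, so some finite subgroup $N$ has the same invariants in this space as $\Sigma$. As $\Sigma$ is a vector space over the infinite field $\kk$, these invariants are fixed by all translations in the $K$-span of $\Sigma$. It suffices to show that this span is the subspace $s_1=\cdots=s_r=0$. If $\sum a_{j,m}t_{j,m}$ vanishes on $\Sigma$, then $a_{j,m'w}\,w'=a_{j,m'w'}\,w$ for any two variables $w,w'$ and any monomial $m'$ of degree $h_j-2$. So $a_{j,m}/m$ depends only on $j$, and the linear form is a combination of the $s_j$, as required.

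Now let $\kk=\FF_q$ and take $N=\Sigma$. By Lemma \ref{additive} it is enough to treat an additive polynomial $\varphi$ of degree less than $q^{\rho+1}$ which vanishes on $\Sigma$. Write $\varphi=\sum_P\psi_P^P$, where $P$ runs over the powers of $p$ less than $q$ and each $\psi_P$ is a linear combination of the $t_{j,m}^{q^i}$ with $i\le\rho$. For $\lambda\in\Sigma$ and all $c\in\FF_q$ we have $0=\varphi(c\lambda)=\sum_Pc^P\psi_P(\lambda)^P$. Thus each $\psi_P$ vanishes on $\Sigma$. Since $\Sigma$ is a direct product with one factor for each $j$, we may fix $j$, drop it from the notation, and consider a polynomial
\[\psi=\sum_{i=0}^\rho\sum_{m\in\MM}a_{i,m}t_m^{q^i}\]
which vanishes on $\Sigma$.

Evaluation of $\psi$ is a $\kk$-linear map $W^\MM\to K$. It vanishes on the kernel of the surjection $W^\MM\to\kk[w]_h$, $\lambda\mapsto\sum_mm\lambda_m$. So $\psi(\lambda)=\gamma(\sum_mm\lambda_m)$ for a $\kk$-linear map $\gamma:\kk[w]_h\to K$. Define $\chi_i:W\to K$ by $\chi_i(\ell)=\ell^{q^i}$. The maps $\chi_0,\ldots,\chi_\rho$ are linearly independent over $K$, since $|W|>q^\rho$. Consider the symmetric multilinear map
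\[(\ell_1,\ldots,\ell_h)\mapsto\gamma(\ell_1\cdots\ell_h)\]
on $W^h$. Since $\gamma(m\ell)=\sum_ia_{i,m}\ell^{q^i}$, it is a $K$-linear combination of $\chi_0,\ldots,\chi_\rho$ as a function of its last argument. By symmetry this holds for each argument. So it is a linear combination of the maps $\chi_{i_1}\otimes\cdots\otimes\chi_{i_h}$, with coefficients which are symmetric in the indices. The sum of these maps over all sequences in which each $i$ occurs $\nu_i$ times sends $(\ell_1,\ldots,\ell_h)$ to $\theta_\nu(\ell_1\cdots\ell_h)$. We conclude that $\gamma=\sum_{|\nu|=h}c_\nu\theta_\nu$ with $c_\nu\in K$.

As $\theta_\nu$ commutes with the substitution $t_m\mapsto\lambda_m$, the polynomial $\psi-\sum_\nu c_\nu\theta_\nu(s)$ vanishes on $W^\MM$. By \eqref{expand} its degree is at most $q^\rho<|W|$, so it is zero. Finally, if $\nu_0=0$, then $\theta_\nu(s)=\theta_{\nu'}(s)^q$ with $\nu'=(\nu_1,\ldots,\nu_\rho,0)$. So every $\theta_\nu(s)$ with $|\nu|=h$ is a power of one of the forms \eqref{generators}.

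\emph{Step 3.} Let $f\in\kk[w,t]^N$ have degree at most $b$. By Step 2 it is a polynomial over $K$ in the forms \eqref{generators}, and by linear algebra we may take the coefficients in $\kk(w)$. So for some non-zero $g\in\kk[w]$, the product $gf$ is a polynomial in these forms with coefficients in $\kk[w]$. By Step 1, any prime factor of $g$ divides all these coefficients. Cancelling the prime factors one at a time completes the proof.
\end{proof}

We turn to the intermediate layers. Fix a power $Q$ of $p$ such that $u_i^Q\in I$ for all $i$. Let $c_1,\ldots,c_r$ be integers with $1\le c_j\le h_j-1$. An \emph{approximation of order} $(c_1,\ldots,c_r)$ consists of a polynomial ring $A=\kk[w,u,y]$ in three sets of variables, where $u=(u_1,\ldots,u_n)$, a finite $p$-group $\Gamma$ of graded automorphisms of $A$, and forms $F_1,\ldots,F_r\in A$, subject to the following conditions. We write $W$ for the span of the variables $w$ and $(w)$ for the ideal they generate.
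\begin{enumerate}
\item[(a)] $\Gamma$ fixes $W$ pointwise, and $\sigma(u_i)-u_i\in W$ for all $\sigma\in\Gamma$.
\item[(b)] The Hilbert Ideal of $\Gamma$ is generated by $W$, by $u_1^Q,\ldots,u_n^Q$, and by one power $y_i^{d_i}$ of each variable $y_i$, where $d_i$ is a power of $p$.
\item[(c)] $F_j\in\kk[w,u]_{h_j-1}\cdot A_1$ and $F_j\equiv f_j$ modulo $(w)$.
\item[(d)] $\sigma(F_j)-F_j\in(w)^{c_j}$ for all $\sigma\in\Gamma$.
\end{enumerate}
We are free to \emph{enlarge} $W$ by adjoining new variables fixed by $\Gamma$. This preserves the four conditions and does not change the coinvariants.

An approximation of order $(1,\ldots,1)$ exists. Indeed, let $A=\kk[w,u]$, where $W$ contains an additive subgroup $\Lambda$ of order $Q$. Let $\Gamma$ consist of all substitutions $u_i\mapsto u_i+\lambda_i$ with $\lambda_i\in\Lambda$, and put $F_j=f_j$. By \eqref{translations} the invariants are generated by $W$ and the $N_\Lambda(u_i)$, which gives (b).

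Given an approximation and an index $j$, let $\MM_j'$ be the set of monomials in $\kk[w,u]$ of degree $c_j$ in $w$ and of degree $h_j-1-c_j$ in $u$. By (a) and (c), each monomial of $\sigma(F_j)-F_j$ has degree at most one in $y$. By (d) it has degree at least $c_j$ in $w$. So for each $\sigma\in\Gamma$ we can choose $\lambda_{j,m}(\sigma)\in A_1$ with
\begin{equation}\label{cocycle}
\sigma(F_j)-F_j\equiv\sum_{m\in\MM_j'}m\,\lambda_{j,m}(\sigma)\pmod{(w)^{c_j+1}}.
\end{equation}
If $c_j=h_j-1$, then $\MM_j'=\MM_j$, and we can make \eqref{cocycle} an equality.

\begin{Lemma}\label{improve}
There is an approximation of order $(h_1-1,\ldots,h_r-1)$.
\end{Lemma}

\begin{proof}
Take an approximation with $c_j<h_j-1$ for some $j$. We construct one in which $c_j$ is increased by one and the other entries are unchanged. Let $J$ be the Hilbert Ideal of $\Gamma$, and choose $b$ such that $J$ contains all forms of degree greater than $b$. After enlarging $W$, which does not affect $b$, we may assume that $W$ contains a finite additive subgroup $\Lambda$ with $|\Lambda|>b$.

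Put $S=A[t_m:m\in\MM_j']$. Extend each $\sigma\in\Gamma$ to $S$ by $t_m\mapsto t_m-\lambda_{j,m}(\sigma)$. Let $G$ be generated by these extensions and by all translations $t_m\mapsto t_m+\lambda_m$, with $\lambda_m\in\Lambda$, which fix $A$. Then $G$ is a finite $p$-group of terminal automorphisms, and (a) holds. Replace $F_j$ by
\[F_j'=F_j+\sum_{m\in\MM_j'}m\,t_m\]
and keep the other forms. Then (c) holds. By (a) we have $\sigma(m)\equiv m$ modulo $(w)^{c_j+1}$ for $m\in\MM_j'$. Together with \eqref{cocycle}, this shows that the extensions fix $F_j'$ modulo $(w)^{c_j+1}$. So do the translations, because $m\lambda_m\in(w)^{c_j+1}$. As this ideal is $G$-stable, (d) holds with $c_j+1$ in place of $c_j$.

By \eqref{translations}, $S^G$ is contained in the algebra generated over $A$ by the forms $N_\Lambda(t_m)$, whose degree exceeds $b$. So the invariants of degree at most $b$ lie in $A^\Gamma$, and Corollary \ref{low} applies to $J$. We make the linear change of the $t_m$ which it provides, and add the resulting variables to the list $y$. This gives (b) and does not affect the other conditions.
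\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Assume that (1) holds and that $\kk$ is finite. The Steenrod operations commute with $G$ and do not lower degrees, and $\sum_i\PP^i\xi^i$ is multiplicative, so they preserve $\HH$. The map $\kk[u]\to B\to B\otimes\TT\cong\kk[V]_G$ lifts to a graded homomorphism $\kk[u]\to\kk[V]$. This homomorphism commutes with the $\PP^i$, and $I$ is the preimage of $\HH$. So (2) holds.

Conversely, assume (2) and take an approximation as in Lemma \ref{improve}. Let $J$ be the sum of $IA$ and the Hilbert Ideal of $\Gamma$. By (b) and the choice of $Q$,
\begin{equation}\label{base}
A/J\cong B\otimes\kk[y]/(y_1^{d_1},y_2^{d_2},\ldots).
\end{equation}
Choose $b\ge1$ such that $J$ contains all forms of degree greater than $b$. Then choose $\rho$ as in Proposition \ref{syzygy}, and enlarge $W$ so that $\dim W\ge\rho+2$. This changes neither $A/J$ nor $b$.

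Put $S=A[t_{j,m}:1\le j\le r,\ m\in\MM_j]$ and $\Phi_j=F_j+s_j$. Choose the $\lambda_{j,m}(\sigma)$ so that \eqref{cocycle} is an equality, and extend each $\sigma\in\Gamma$ to $S$ by $t_{j,m}\mapsto t_{j,m}-\lambda_{j,m}(\sigma)$. Let $G$ be generated by these extensions and by the group $N$ of Proposition \ref{syzygy}, acting trivially on $A$. Then $G$ is a finite $p$-group of terminal automorphisms, and it fixes every $\Phi_j$. Its Hilbert Ideal $\HH$ contains that of $\Gamma$. It also contains each $f_j$, because $\Phi_j\equiv f_j$ modulo $(w)$. Thus $J\subseteq\HH$.

Let $f\in S^G$ be homogeneous of positive degree at most $b$. When we write $f$ as a polynomial in $u$ and $y$, its coefficients are $N$-invariants in $\kk[w,t]$. By Proposition \ref{syzygy}, $f$ lies in the polynomial ring over $A$ on the forms \eqref{generators}. We have $\theta_\nu(\Phi_j)=\theta_\nu(F_j)+\theta_\nu(s_j)$ and $\theta_\nu(F_j)\in A$. So the corresponding forms $\theta_\nu(\Phi_j)$ are also algebraically independent generators of this ring over $A$. They are $G$-invariant, and therefore $f$ is a polynomial in them with coefficients in $A^\Gamma$. Moreover $\theta_\nu(\Phi_j)\equiv\theta_\nu(f_j)$ modulo $(w)$, and $\theta_\nu(f_j)\in I$ by Lemma \ref{milnor}. Hence $f\in JS$.

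By Corollary \ref{low}, $S/\HH$ is the tensor product of $A/J$ and a truncated polynomial algebra. In view of \eqref{base}, this proves (1) with $V=S_1^*$.
\end{proof}

\section{Poincar\'e duality and other applications}

Many properties of a graded algebra are unaffected by a truncated polynomial factor, and Theorem \ref{universal} carries these over to coinvariants. We give some instances. The first disproves the conjecture in \cite{Lin10}, since a $p$-group is its own Sylow $p$-subgroup.

\begin{Proposition}\label{duality}
Let $\kk$ be any field of characteristic $p$.
\begin{enumerate}
\item There is a finite $p$-group $G\le\GL(V)$ such that $\kk[V]_G$ is a Poincar\'e duality algebra but not a complete intersection.
\item There is a finite $p$-group $G\le\GL(V)$ such that the Poincar\'e series $\sum_i\dim_\kk\operatorname{Tor}_i^{\kk[V]_G}(\kk,\kk)\,x^i$ is not a rational function.
\end{enumerate}
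\end{Proposition}

\begin{proof}
Both statements are preserved by field extension, so let $\kk=\FF_p$. An ideal $I$ with $(u)^3\subseteq I\subseteq(u)^2$ is stable under the Steenrod operations, because $\PP^i$ raises degrees for $i>0$. So Theorem \ref{universal} applies to every standard graded algebra $B$ with $B_3=0$. For (1) we take
\begin{equation}\label{gorenstein}
B=\kk[u_1,u_2,u_3]/(u_1u_2,\ u_1u_3,\ u_2u_3,\ u_1^2-u_2^2,\ u_1^2-u_3^2).
\end{equation}
This is a Poincar\'e duality algebra with Hilbert function $1,3,1$. So $B\otimes\TT$ satisfies Poincar\'e duality, while its minimal presentation has two more relations than generators. For (2) we take Anick's algebra \cite{Anick}, which has $B_3=0$ and an irrational Poincar\'e series. Tensoring with $\TT$ divides this series by a power of $1-x$.
\end{proof}

For odd $p$ the algebra \eqref{gorenstein} is realized by a small group, and only Corollary \ref{low} is needed to see it.

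\begin{eg}
Let $p$ be odd, let $f_1,\ldots,f_5$ be the quadrics in \eqref{gorenstein}, and put $A=\kk[w,u_1,u_2,u_3]$ and $S=A[t_1,\ldots,t_5]$. For $a\in\FF_p^3$ define $\sigma_a$ by
\[w\mapsto w,\qquad u_i\mapsto u_i+a_iw,\qquad t_j\mapsto t_j-\frac{f_j(u+aw)-f_j(u)}{w}.\]
The automorphism $\sigma_a$ fixes the forms $\Phi_j=f_j+wt_j$, and is determined by this property and its action on $A$. So the $\sigma_a$ form an elementary abelian group $G$ of order $p^3$.

If a linear form with $t$-part $\sum_jc_jt_j$ is invariant, then all partial derivatives of $\sum_jc_jf_j$ vanish, so all $c_j$ are zero. It follows that the invariant linear forms are the multiples of $w$. Let $f$ be an invariant quadric. Each $\partial f/\partial t_j$ is invariant, so it equals $c_jw$ for some $c_j\in\kk$. Then $f-\sum_jc_j\Phi_j$ is a quadric in $A^G=\kk[w,u_i^p-w^{p-1}u_i:1\le i\le3]$, hence a multiple of $w^2$. Corollary \ref{low}, with $J=(w,f_1,\ldots,f_5)$ and $b=2$, gives
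\[S/\HH\cong B\otimes\kk[t_1,\ldots,t_5]/(t_1^{d_1},\ldots,t_5^{d_5}).\]
So the theorem of Sezer and Zhang \cite{SZ} does not extend from groups of order $p$ to elementary abelian $p$-groups.
\end{eg}

Over $\FF_2$ the operations $\PP^i$ are the Steenrod squares. They preserve the relations among the degree one classes in the mod $2$ cohomology of any space. Theorem \ref{universal} therefore gives the following, which applies for instance to all closed connected surfaces and all real complete flag manifolds.

\begin{Proposition}
Let $X$ be a finite connected CW complex whose mod $2$ cohomology is generated in degree one. Then there are a finite $2$-group $G\le\GL(V)$ over $\FF_2$ and a truncated polynomial algebra $\TT$ such that $\FF_2[V]_G\cong H^*(X;\FF_2)\otimes\TT$. \qed
\end{Proposition}

\end{document}
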